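\documentclass[fleqn,reqno,12pt,a4paper]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{mathptmx}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Div}{div}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}

\title[A short proof of mv-strong uniqueness]{A short proof of measure-valued--strong uniqueness for general conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gwiazda, Kreml and \'Swierczewska-Gwiazda proved that a dissipative measure-valued solution of a general hyperbolic system, generated by approximate solutions, coincides with the Lipschitz solution having the same initial data. Concentrations are allowed in the conserved quantity, in the flux and in the entropy. We give a short proof which never compares or disintegrates concentration measures. One choice of test functions shows that the relative entropy of the generating sequence tends to zero in $L^1$. One pointwise inequality then gives strong convergence of all the nonlinearities, which excludes oscillations and concentrations together.
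\end{abstract}
\maketitle

\section{Introduction}

Brenier, De Lellis and Sz\'ekelyhidi \cite{BDS} discovered that an admissible measure-valued solution has to agree with a strong solution issuing from the same data. This property is known as \emph{mv-strong uniqueness}. They proved it for the incompressible Euler equations and for bounded measure-valued solutions of hyperbolic systems. Demoulini, Stuart and Tzavaras \cite{DST} admitted concentrations in the entropy, and Christoforou and Tzavaras \cite{CT} treated systems of the form
\begin{equation}\label{system}
\partial_tA(u)+\partial_\alpha F_\alpha(u)=0,\qquad u(0)=u_0 .
\end{equation}
Here $u$ is defined on $Q=[0,T]\times\T^d$ and takes values in the closure $\overline X$ of an open convex set $X\subset\R^n$. The repeated index $\alpha$ is summed from $1$ to $d$. Finally Gwiazda, Kreml and \'Swierczewska-Gwiazda \cite{GKS} allowed concentrations in every term. Our aim is a simpler proof of their main result, \cite[Theorem 1.5]{GKS}. All references to \cite{GKS} use the numbering of the arXiv preprint.

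The proof in \cite{GKS} splits each weak limit into a Young measure part and a concentration measure, and estimates the two separately. The concentration measures are compared by means of Radon--Nikodym derivatives or recession functions. They are then disintegrated in time, so that Gronwall's lemma can be applied. A last step has to show that each of them vanishes, and not only the combination occurring in the relative entropy. The shortest variant known to us replaces the first of these steps by the truncation lemma \cite[Lemma 2.1]{FGSW} and keeps the others.

We need none of these steps. The definition of a solution involves only the sum of the two parts, and this sum is the limit of a sequence of functions. We estimate those functions pointwise and prove that they converge strongly. The splitting is looked at only at the very end, when there is nothing left to split. The whole proof is in Sections~\ref{s:prop} and~\ref{s:rel}, and its tools are Taylor's formula and mollification.

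\subsection{Hypothesis}

The maps $A,F_\alpha:\overline X\to\R^n$ and $\eta:\overline X\to[0,\infty)$ are continuous. On $X$ the maps $A,\eta$ are $C^2$ and $F_\alpha$ is $C^1$. A \emph{strong solution} is a function $U\in W^{1,\infty}(Q)$, with values in a compact subset of $X$, which satisfies \eqref{system} almost everywhere. The standing assumptions of \cite{GKS} are the following.
\begin{enumerate}
\item[(H1)] $\nabla A$ is invertible at every point of $X$.
\item[(H2)] $\eta(u)\to\infty$ as $|u|\to\infty$, and there are $C^1$ maps $G:X\to\R^n$ and $q_\alpha:X\to\R$ with
\begin{equation}\label{pair}
\nabla\eta=G\cdot\nabla A,\qquad \nabla q_\alpha=G\cdot\nabla F_\alpha ,
\end{equation}
and consequently
\begin{equation}\label{sym}
\nabla A^T\nabla G=\nabla G^T\nabla A,\qquad \nabla F_\alpha^T\nabla G=\nabla G^T\nabla F_\alpha .
\end{equation}
\item[(H3)] $\nabla^2\eta-G\cdot\nabla^2A$ is positive definite on $X$.
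\item[(H4)] $|A|\le C\eta$ and $|F_\alpha|\le C\eta$ on $\overline X$.
\item[(H5)] For $u\in\overline X$ and $V\in X$ put
\begin{align*}
\eta(u|V)&=\eta(u)-\eta(V)-G(V)\cdot(A(u)-A(V)),\\
F_\alpha(u|V)&=F_\alpha(u)-F_\alpha(V)-\nabla F_\alpha(V)\nabla A(V)^{-1}(A(u)-A(V)).
\end{align*}
For every strong solution $U$ there is $C>0$ such that
\[
|F_\alpha(u|U)|\le C\,\eta(u|U)\quad\text{on $Q$, for all $u\in\overline X$.}
\]
\end{enumerate}

\begin{remark}\label{r:basic}
Constant states are strong solutions, so (H5) implies
\begin{equation}\label{nonneg}
\eta(u|V)\ge0\qquad\text{for all }u\in\overline X,\ V\in X .
\end{equation}
Differentiating the first identity in \eqref{pair} shows that the matrix in (H3) is $\nabla A^T\nabla G$. Hence $\nabla G$ is invertible on $X$.
\end{remark}

\subsection{Dissipative measure-valued solutions}

Let $\nu=(\nu_{t,x})$ be a weakly-star measurable family of probability measures on $\overline X$. Let $m_A$, $m_{F_\alpha}$ be finite $\R^n$-valued measures on $Q$, and let $m_\eta$ be a finite nonnegative measure on $Q$. For $f=A,F_\alpha,\eta$ we assume that $\langle\nu,f\rangle$ is integrable and write
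\[
\overline f=\langle\nu_{t,x},f\rangle\,dx\,dt+m_f .
\]
The theorem concerns initial data $\nu_{0,x}=\delta_{u_0(x)}$ without concentrations, so we state the definition for such data.

\begin{definition}\label{d:mv}
The collection $(\nu,m_A,m_{F_\alpha},m_\eta)$ is a dissipative measure-valued solution of \eqref{system} with initial datum $u_0$ if
\begin{align}
\int_Q\partial_t\varphi\cdot d\overline A+\int_Q\partial_\alpha\varphi\cdot d\overline{F_\alpha}+\int_{\T^d}\varphi(0)\cdot A(u_0)\,dx&=0,\label{weak}\\
\int_Q\zeta'\,d\overline\eta+\zeta(0)\int_{\T^d}\eta(u_0)\,dx&\ge0\label{entropy}
\end{align}
for all $\varphi\in C_c^\infty([0,T)\times\T^d;\R^n)$ and all nonnegative $\zeta\in C_c^\infty([0,T))$.
\end{definition}

The approximate solutions of \cite[Section 1.2]{GKS} are functions $u^k:Q\to\overline X$ which satisfy \eqref{system} and the entropy balance up to errors vanishing in the sense of distributions, together with the a priori bound
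\begin{equation}\label{apriori}
\sup_k\|\eta(u^k)\|_{L^\infty(0,T;L^1(\T^d))}<\infty .
\end{equation}
We shall not use the approximate equations, so we leave them out of the next definition.

\begin{definition}\label{d:gen}
The solution is generated by a sequence $u^k:Q\to\overline X$ satisfying \eqref{apriori} if, for $f=A,F_\alpha,\eta$,
\begin{equation}\label{gen}
f(u^k)\,dx\,dt\stackrel{*}{\rightharpoonup}\overline f\quad\text{as measures on }Q,
\end{equation}
and $m_f$ is the concentration measure of the sequence $f(u^k)$.
\end{definition}

Concentration measures are understood as in \cite[Section 3.1]{GKS}. For $f\ge0$ and continuous $\chi$,
\[
\int_Q\chi\,dm_f=\lim_{R\to\infty}\lim_{k\to\infty}\int_{\{f(u^k)\ge R\}}\chi\,f(u^k)\,dx\,dt ,
\]
and a general $f$ is split into components and into positive and negative parts. An $L^1$-convergent sequence is uniformly integrable, and therefore
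\begin{equation}\label{noconc}
m_f=0\quad\text{whenever $f(u^k)$ converges in $L^1(Q)$.}
\end{equation}
This is the only property of $m_f$ that we use. It also holds if the splitting of $\overline f$ is fixed by requiring $\nu$ to be the Young measure of $(u^k)$. Indeed, $\langle\nu,f\rangle$ is then the weak limit of $f(u^k)$ whenever this sequence is weakly relatively compact in $L^1$, see \cite{Ball}.

We can now state the result.

\begin{theorem}\label{t:main}
Assume {\rm(H1)--(H5)}. Let $(\nu,m_A,m_{F_\alpha},m_\eta)$ be a dissipative measure-valued solution generated by $(u^k)$, and let $U\in W^{1,\infty}(Q)$ be a strong solution with the same initial datum. Then
\begin{equation}\label{strong}
f(u^k)\to f(U)\quad\text{in }L^1(Q)\qquad\text{for }f=A,F_\alpha,\eta .
\end{equation}
Moreover $m_A=m_{F_\alpha}=m_\eta=0$, and for a.e.\ $(t,x)$ the measure $\nu_{t,x}$ is concentrated on $\{\lambda\in\overline X:A(\lambda)=A(U(t,x))\}$. If $A$ is one-to-one on $X$, then $\nu_{t,x}=\delta_{U(t,x)}$ a.e.\ in $Q$.
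\end{theorem}

\begin{remark}
Injectivity of $A$ is tacit in \cite{GKS}: it is not listed among the hypotheses, but $A^{-1}$ is used in Lemma~A.1 there. Stating it loses nothing. We show in Appendix~\ref{s:app} that the conclusion $\nu=\delta_U$ fails for every system satisfying (H1)--(H5) in which $A$ is not one-to-one on $X$.
\end{remark}

The place of the comparison of concentration measures is taken by the following inequality.

\begin{proposition}\label{p:key}
Assume {\rm(H1)--(H3)} and \eqref{nonneg}. For every compact $D\subset X$ and every $\delta>0$ there is a constant $C_\delta$ such that
\begin{equation}\label{key}
|A(u)-A(W)|\le\delta+C_\delta\,\eta(u|W)\qquad\text{for all }u\in\overline X,\ W\in D .
\end{equation}
\end{proposition}

\subsection{Historical perspective}

Measure-valued solutions of conservation laws were introduced by DiPerna \cite{DiP85}, and concentrations were incorporated by DiPerna and Majda \cite{DM}. The relative entropy method is due to Dafermos \cite{Daf} and DiPerna \cite{DiP79}. Its use for measure-valued solutions is surveyed in \cite{DGLS}. Our proof belongs to this method, and the algebra in Section~\ref{s:rel} is that of \cite{CT,GKS}.

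The other devices have precedents as well. Relative entropy estimates are applied directly to approximate solutions in numerical analysis, see \cite{CMS,LSY}. Generating sequences are used in \cite{GRSW} to derive inequalities for measure-valued solutions of pressureless Euler systems. Mollification of the reference solution, with a commutator estimate, appears in \cite{GJK} for weak solutions of \eqref{system} and Besov reference solutions. An exponential weight in time is a standard substitute for Gronwall's lemma. Absorbing the flux into a multiple of the entropy also underlies the energy-variational solutions of \cite{EL}.

Proposition~\ref{p:key} is an inequality of Csisz\'ar--Kullback type, and we derive it from the three-point identity for Bregman distances \cite{ChT}. The lower bounds for the relative entropy in \cite[Lemma A.1]{GKS} and \cite{GJK} are proved under the assumption that $\eta$ grows faster than $|A|$. Inequality \eqref{key} needs no growth condition, so it applies when concentrations in $A$ are not excluded in advance. Our contribution is to combine these elementary devices so that the analysis of concentration measures becomes unnecessary.

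\section{Applications}\label{s:appl}

Since we keep the hypotheses of \cite{GKS}, one example will suffice. It shows why $A$ should be required to be one-to-one on $X$ only, and not on $\overline X$.

\subsection{Compressible Euler system}

For $\gamma>1$ consider
\[
\partial_t\rho+\Div(\rho v)=0,\qquad \partial_t(\rho v)+\Div(\rho v\otimes v)+\nabla\rho^\gamma=0 .
\]
Following \cite{GKS}, we take $u=(\rho,y)$ with $y=\sqrt\rho\,v$, and $X=(0,\infty)\times\R^d$. With $P(\rho)=\rho^\gamma/(\gamma-1)$ we have
\[
A=\begin{pmatrix}\rho\\ \sqrt\rho\,y\end{pmatrix},\qquad
F=\begin{pmatrix}\sqrt\rho\,y^T\\ y\otimes y+\rho^\gamma I\end{pmatrix},\qquad
\eta=1+\tfrac12|y|^2+P(\rho).
\]
The map $A$ is a diffeomorphism on $X$, but it sends all vacuum states to the origin. Conditions (H2) and (H3) hold because the energy is an entropy with positive definite Hessian in the variables $(\rho,\rho v)$. Condition (H4) follows from Young's inequality.

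For $V=(r,\sqrt r\,w)$ put $z=y-\sqrt\rho\,w$ and $\Pi=P(\rho)-P(r)-P'(r)(\rho-r)\ge0$. Then
\[
\eta(u|V)=\tfrac12|z|^2+\Pi,\qquad
F(u|V)=\begin{pmatrix}0\\ z\otimes z+(\gamma-1)\Pi\,I\end{pmatrix},
\]
which gives (H5). Thus Theorem~\ref{t:main} applies to any Lipschitz solution with positive density, while the generating sequence may contain vacuum.

\section{Relation between the conserved quantity and the relative entropy}\label{s:prop}

\begin{proof}[Proof of Proposition~\ref{p:key}]
For $u\in\overline X$ and $V,W\in X$, the definition of the relative entropy gives
\[
\eta(u|V)=\eta(u|W)+\eta(W|V)-(G(V)-G(W))\cdot(A(u)-A(W)).
\]
The left-hand side is nonnegative by \eqref{nonneg}, so
\begin{equation}\label{three}
(G(V)-G(W))\cdot(A(u)-A(W))\le\eta(u|W)+\eta(W|V).
\end{equation}
Let $W\in D$ and $|\xi|=1$, and take $V=W+s\,\nabla G(W)^{-1}\xi$. For small $s>0$ these points stay in a compact subset of $X$. Taylor's formula and $\nabla\eta=G\cdot\nabla A$ give
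\[
G(V)-G(W)=s\xi+o(s),\qquad \eta(W|V)=o(s),
\]
uniformly in $W$ and $\xi$. Fix $s$ so small that the first remainder has norm at most $s/2$ and the second is at most $\delta s/2$. Choosing $\xi$ in the direction of $A(u)-A(W)$, we obtain from \eqref{three}
\[
\frac s2\,|A(u)-A(W)|\le\eta(u|W)+\frac{\delta s}2 .
\]
This is \eqref{key} with $C_\delta=2/s$.
\end{proof}

\section{Relative entropy inequality}\label{s:rel}

We use the abbreviations
\begin{gather*}
[f]_k=f(u^k)-f(U),\qquad h_k=\eta(u^k|U)\ge0,\\
g=G(U),\qquad B_\alpha=\nabla F_\alpha(U)\nabla A(U)^{-1}.
\end{gather*}
On $Q$ the function $g$ is Lipschitz and $B_\alpha$ is continuous. By (H5),
\begin{equation}\label{split}
\begin{gathered}
[\eta]_k=h_k+g\cdot[A]_k,\qquad [F_\alpha]_k=F_\alpha(u^k|U)+B_\alpha[A]_k,\\
|F_\alpha(u^k|U)|\le Ch_k .
\end{gathered}
\end{equation}
By \eqref{apriori} and (H4), the norms of $[A]_k$ and $h_k$ in $L^\infty(0,T;L^1(\T^d))$ are bounded by a constant $M$.

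\subsection{Decay of the relative entropy}\label{ss:decay}

We show that
\begin{equation}\label{decay}
h_k\to0\quad\text{in }L^1(Q).
\end{equation}

By \eqref{pair} and the chain rule, $\partial_t\eta(U)+\partial_\alpha q_\alpha(U)=0$ a.e. So $U$ satisfies both \eqref{weak} and \eqref{entropy} with equality. Subtracting these identities and using \eqref{gen}, we get
\begin{equation}\label{basic}
\lim_{k\to\infty}\int_Q\Big(-\zeta'[\eta]_k+\partial_t\varphi\cdot[A]_k+\partial_\alpha\varphi\cdot[F_\alpha]_k\Big)\,dx\,dt\le0
\end{equation}
for all $\varphi$ and $\zeta$ as in Definition~\ref{d:mv}.

The natural choice is $\varphi=\zeta g$. However, the derivatives of $g$ exist only almost everywhere and cannot be integrated against singular measures, so we mollify. By \eqref{sym},
\[
\nabla A(U)^T\partial_tg+\nabla F_\alpha(U)^T\partial_\alpha g=\nabla G(U)^T\big(\partial_tA(U)+\partial_\alpha F_\alpha(U)\big)=0,
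\]
that is, $\partial_tg+B_\alpha^T\partial_\alpha g=0$ a.e. Let $\omega_\ep\ge0$ be a smooth kernel of unit mass, supported in the part of the ball $\{|z|<\ep\}\subset\R^{1+d}$ where the time coordinate is positive. For $p\in[0,T-\ep]\times\T^d$ put $g^\ep(p)=\int\omega_\ep(z)g(p+z)\,dz$. Then
\[
(\partial_tg^\ep+B_\alpha^T\partial_\alpha g^\ep)(p)=\int\omega_\ep(z)\big(B_\alpha(p)-B_\alpha(p+z)\big)^T\partial_\alpha g(p+z)\,dz .
\]
Since $B_\alpha$ is uniformly continuous and $\partial_\alpha g$ is bounded, this tends to zero uniformly as $\ep\to0$. Also $g^\ep-g\to0$ uniformly, and $|\partial_\alpha g^\ep|\le\|\partial_\alpha g\|_\infty$.

Fix $\tau<T$ and a nonnegative $\theta\in C_c^\infty([0,T))$ equal to $1$ on $[0,\tau]$. With $C$ from \eqref{split}, set
\[
K=C\sum_\alpha\|\partial_\alpha g\|_\infty,\qquad \zeta(t)=\int_t^Te^{K(s-t)}\theta(s)\,ds .
\]
Then $0\le\zeta\in C_c^\infty([0,T))$ and $-\zeta'=\theta+K\zeta$. For small $\ep$ we may take $\varphi=\zeta g^\ep$ in \eqref{basic}. By \eqref{split}, the integrand there is
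\begin{equation}\label{pointwise}
-\zeta'h_k+\zeta\,\partial_\alpha g^\ep\cdot F_\alpha(u^k|U)+R^\ep\cdot[A]_k\ \ge\ \theta h_k-|R^\ep|\,|[A]_k| ,
\end{equation}
where
\[
R^\ep=\zeta'(g^\ep-g)+\zeta\,(\partial_tg^\ep+B_\alpha^T\partial_\alpha g^\ep)
\]
does not depend on $k$ and tends to zero uniformly. Hence $\limsup_k\int_Q\theta h_k\le MT\|R^\ep\|_\infty$. Letting $\ep\to0$, we find $\int_Q\theta h_k\to0$. Therefore $\limsup_k\int_Qh_k\le M(T-\tau)$, and $\tau\to T$ gives \eqref{decay}.

\subsection{Proof of Theorem~\ref{t:main}}\label{ss:end}

Apply Proposition~\ref{p:key} with $D=U(Q)$. It gives $|[A]_k|\le\delta+C_\delta h_k$ for every $\delta>0$, so $[A]_k\to0$ in $L^1(Q)$ by \eqref{decay}. By \eqref{split}, $[\eta]_k$ and $[F_\alpha]_k$ then tend to zero in $L^1(Q)$ as well. This proves \eqref{strong}.

Now \eqref{noconc} gives $m_f=0$, and \eqref{gen} gives $\langle\nu,f\rangle=f(U)$ a.e., for $f=A,F_\alpha,\eta$. In particular $\langle\nu,\eta(\cdot|U)\rangle=0$ a.e. Integrating \eqref{key} against $\nu_{t,x}$ and letting $\delta\to0$, we see that $A(\lambda)=A(U(t,x))$ for $\nu_{t,x}$-a.e.\ $\lambda$.

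Finally, let $A$ be one-to-one on $X$. By (H1) its inverse is continuous on $A(X)$. Suppose $A(\lambda)=A(V)$ with $\lambda\in\overline X$ and $V\in X$, and choose $\lambda_j\in X$ with $\lambda_j\to\lambda$. Then $A(\lambda_j)\to A(V)$, so $\lambda_j\to V$ and $\lambda=V$. Thus $\nu_{t,x}=\delta_{U(t,x)}$ a.e. \qed

\section{Extension}\label{s:ext}

Section~\ref{ss:decay} uses (H5) only for the given solution $U$, whereas Proposition~\ref{p:key} uses it for constant states, through \eqref{nonneg}. We add a variant, not needed above, for the case when (H5) is known for a single solution. It assumes that the relative entropy vanishes only at $U$, which is the property used in \cite[Section 4]{GKS} to identify $\nu$.

\begin{theorem}\label{t:ext}
Assume {\rm(H1)--(H4)}, and let $\nu$, $m_f$, $u^k$ and $U$ be as in Theorem~\ref{t:main}. Suppose that the inequality in {\rm(H5)} holds for this $U$, and that $\eta(\lambda|U(t,x))>0$ for all $(t,x)\in Q$ and $\lambda\in\overline X\setminus\{U(t,x)\}$. Then \eqref{strong} holds, $m_A=m_{F_\alpha}=m_\eta=0$, and $\nu=\delta_U$ a.e.
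\end{theorem}

\begin{proof}
We still have \eqref{basic} and \eqref{decay}. For $\delta,R>0$, the function $\eta(\lambda|U(t,x))$ is bounded below by some $c>0$ on the compact set where $|\lambda|\le R$ and $|\lambda-U(t,x)|\ge\delta$. Hence
\[
\big|\{|u^k-U|\ge\delta\}\big|\le c^{-1}\int_Qh_k\,dx\,dt+\big|\{|u^k|>R\}\big| .
\]
By (H2) and \eqref{apriori}, the last term tends to zero as $R\to\infty$, uniformly in $k$. So $u^k\to U$ in measure.

The negative part of $[\eta]_k$ is bounded by $\max\eta(U)$, and thus tends to zero in $L^1(Q)$. Taking $\varphi=0$ and $\zeta(t)=\int_t^T\theta$ in \eqref{basic}, we deduce $\int_Q\theta\,|[\eta]_k|\to0$. By \eqref{apriori}, letting $\tau\to T$ gives $[\eta]_k\to0$ in $L^1(Q)$. Then (H4) and Vitali's theorem yield \eqref{strong}. As in Section~\ref{ss:end}, we get $m_f=0$ and $\langle\nu,\eta(\cdot|U)\rangle=0$, whence $\nu=\delta_U$.
\end{proof}

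\appendix

\section{Auxiliary facts}\label{s:app}

The following lemma explains the role of injectivity. It is not used in the proofs above.

\begin{lemma}
Assume {\rm(H1)--(H5)}, and let $A(V)=A(W)$ for two distinct points $V,W\in X$. Then $\nu=\delta_W$, with zero concentration measures, is a dissipative measure-valued solution generated by exact solutions. It has the same initial datum as the strong solution $U\equiv V$.
\end{lemma}

\begin{proof}
By \eqref{nonneg}, $\eta(V)-\eta(W)=\eta(V|W)\ge0$. By symmetry, $\eta(V)=\eta(W)$. The sequence $u^k\equiv W$ generates $\delta_W$, which satisfies \eqref{weak} and \eqref{entropy} with $u_0\equiv W$. The datum enters these relations only through $A(u_0)$ and $\eta(u_0)$, so they also hold with $u_0\equiv V$.
\end{proof}

This situation is compatible with (H1)--(H5). Take
\[
X=(0,\infty)\times(0,4\pi),\quad A(u)=e^{u_1}(\cos u_2,\sin u_2),\quad \eta=|A|^2,\quad F_\alpha=0 .
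\]
Then $G=2A$, the matrix in (H3) is $2\nabla A^T\nabla A$, and $|A|\le\eta$. Moreover $F_\alpha(u|V)=0$ and $\eta(u|V)=|A(u)-A(V)|^2$. All five hypotheses hold, and yet $A(1,\pi)=A(1,3\pi)$.

\end{document}
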